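\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\one}{\mathbf{1}}

\title{Approximating Rips Persistence Is Hard\\ for Every Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequences of simplicial maps give small approximations of the Rips filtration when the data has low doubling dimension. For an arbitrary metric on $n$ points, the known polynomial-size schemes lose a polylogarithmic factor. We show that, under standard complexity assumptions, no polynomial-time algorithm achieves a constant factor, whatever representation it uses.

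Our main result concerns a single bit of the barcode. For every constant $h>30$, it is hard to tell a metric that has a bar of death-to-birth ratio $h$ in degree $k$ from a metric in which every bar of positive degree has ratio at most $30$. The problem is W[1]-hard with parameter $k$. Under the Exponential Time Hypothesis it needs time $n^{\Omega((\log n)^{1/(5h)})}$, and it has no polynomial-time algorithm even for $h$ of order $\log\log n/\log\log\log n$.

The proof stores the assignments of a formula as long-lived homology classes of a metric space that has far fewer points than there are assignments. As an unconditional consequence, $n$ points can have $n^{k^{\Omega(1/h)}}$ bars of ratio $h$ in a large fixed degree $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic task in topological data analysis is to find the long bars in the Vietoris--Rips (Rips, for short) barcode of a finite metric space. In degree $k$, the direct computation handles about $n^{k+2}$ simplices. Since short bars are usually discarded as noise, one hopes to do much better by allowing a multiplicative error in the endpoints.

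Sheehy~\cite{Sheehy} showed that this is possible for data of low doubling dimension $d$. Dey, Fan and Wang~\cite{DFW} obtained such approximations from sequences of simplicial maps, now called towers, and gave a persistence algorithm for them; see also~\cite{KS}. Their complexes have $k$-skeleta of size $(1/\varepsilon)^{O(dk)}n$ for a factor $1+\varepsilon$. In general $d$ can be as large as $\log n$, and then the product $dk$ brings the size back to $n^{O(k)}$. Choudhary, Kerber and Raghvendra~\cite{CKR19,CKR21} built towers of polynomial size for all metrics, with a polylogarithmic approximation factor. This leaves the question of whether some constant factor, perhaps a very large one, can be reached in time $n^{O(1)}$, or at least in time $f(k)\,n^{O(1)}$.

The lower bounds in the literature do not answer it. Deciding whether a clique complex has homology in a given degree is NP-hard~\cite{AS}, and is $\mathrm{QMA}_1$-hard with complex coefficients~\cite{CK}. These instances give metrics with distances $1$ and $2$, so an algorithm with a modest error may ignore all their bars. Kolbe and Mayr~\cite{KM} reduce matrix rank, a polynomial-time problem, to approximating the barcode. Other bounds concern the size of an approximating complex. A superpolynomial bound for factors tending to $1$ appears in~\cite{CKR19}. McCabe~\cite{McCabe} proves an exponential bound for factors below $\sqrt2$ and a superlinear bound for every constant factor. Bounds on size do not restrict an algorithm that works implicitly, or that only reports whether a long bar exists.

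Our main result, developed in Sections~\ref{sec:labels}--\ref{sec:just}, is a reduction from satisfiability to this last question. Fix $h>30$ and $\delta>0$. We turn a CNF formula with $\nu$ variables into a metric space whose size is $2^{\delta\nu}$ times a polynomial in the length of the formula. If the formula is satisfiable, the space has the bar $[1,h)$ in a degree that depends only on $h$ and $\delta$. If it is not, every bar $[b,b')$ of positive degree has $b'\le30b$.

Section~\ref{sec:app} draws the consequences. Approximating the degree-$k$ diagram within any constant factor is W[1]-hard. In particular, the product $dk$ in the exponent of~\cite{Sheehy,DFW} cannot be replaced by $O(d)+f(k)$, by any method, unless $\mathrm{FPT}=\mathrm{W[1]}$. Under the Exponential Time Hypothesis, no polynomial-time algorithm achieves a constant factor, or even a small multiple of $(\log\log n/\log\log\log n)^{1/4}$.

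The main difficulty is to make many homology classes live long on few points. We build one cycle for each assignment, and let each point remember only a small fraction of the assignment, so that the cycles share their points. Two rules decide what is remembered. The first makes every short walk preserve a whole block of information. The second ties each piece of information to a hyperplane in a projective space. Together they allow an argument of Borsuk--Ulam type, which shows that the cycles stay independent up to scale $h-1$. We then glue copies of the space along simplicial self-maps that evaluate the formula. For an unsatisfiable formula the gluing cancels all homology, including the classes that we have not identified.

Several ingredients have precedents. The first rule is inspired by the block construction in the small triangulations of projective space of Adiprasito, Avvakumov and Karasev~\cite{AAK}. The use of the moment curve and of odd maps is classical~\cite{Matousek}. Encoding assignments in the exponentially large homology of a small graph is also the starting point of~\cite{CK}. Our gluing is a mapping torus, made long enough to be visible at large scales.

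All homology and cohomology groups below have coefficients in $\Z_2$, and logarithms are in base $2$.

\section{Preliminaries and the gap problem}
\label{sec:prelim}

\subsection{Rips complexes of graphs}

For a finite metric space $X$, the Rips complex $\Rips_r(X)$ consists of the subsets of diameter at most $r$. We view a point of its realization $|\Rips_r(X)|$ as a probability measure on $X$ whose support is a simplex. Simplicial maps act on measures by push-forward.

In our graphs every vertex is adjacent to itself. A \emph{graph map} is a vertex map that preserves adjacency. A graph carries its shortest-path distance, which may be infinite, and a graph map induces simplicial maps of Rips complexes at all scales. In a product of graphs, two pairs are adjacent when both components are adjacent, so the distance is the maximum of the two distances.

For an integer $h\ge2$, the \emph{$h$-truncation} of a graph is its vertex set with the metric $\min\{\mathrm{dist},h\}$. Its Rips complex agrees with that of the graph for $r<h$, and is a full simplex for $r\ge h$.

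\subsection{Approximate diagrams}

\begin{definition}
The \emph{ratio} of a bar $[b,b')$ of positive degree is $b'/b$. An \emph{$\alpha$-approximation} of a persistence diagram is a diagram within bottleneck distance $\log\alpha$ of it on the logarithmic scale.
\end{definition}

This is the guarantee given in~\cite{Sheehy,DFW}. Matched endpoints differ by a factor of at most $\alpha$, and unmatched bars have ratio at most $\alpha^2$.

\begin{definition}
Let $h>30$ be an integer. In the promise problem $\Gap_h$, the input is a metric on $n$ points with nonzero distances in $\{1,\dots,h\}$, and a degree $k$ with $1\le k\le\log n$. One has to distinguish the following cases.
\begin{itemize}
\item Yes: the Rips barcode in degree $k$ contains $[1,h)$.
\item No: every bar in every positive degree has ratio at most $30$.
\end{itemize}
\end{definition}

\begin{claim}
\label{cl:gap}
If $h>30\alpha^4$, an $\alpha$-approximation of the degree-$k$ diagram decides $\Gap_h$.
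\end{claim}
\begin{proof}
In the first case the approximation has a bar of ratio at least $h/\alpha^2>30\alpha^2$. In the second case all its bars have ratio at most $30\alpha^2$.
\end{proof}

The Exponential Time Hypothesis (ETH)~\cite{IP} asserts that, for some $\eta>0$, satisfiability of 3-CNF formulas with $\nu$ variables cannot be decided in time $O(2^{\eta\nu})$. We also use the fact that deciding whether a graph has a $\kappa$-clique is W[1]-hard with parameter $\kappa$~\cite{DF}.

\subsection{Odd maps}

We use standard properties of relative cohomology and cup products~\cite{Hatcher}, and the following form of the Borsuk--Ulam principle.

\begin{claim}
\label{cl:odd}
Let $\pi:U\to\RP^q$ be continuous, where $U$ is an open subset of a finite polyhedron. Let $w\in H^1(U)$ be the pullback of the generator, and let $\tilde U$ be the pullback of the double cover $S^q\to\RP^q$. If there is a continuous map $\tilde U\to\R^q\setminus\{0\}$ that changes sign under the deck transformation, then $w^q=0$.
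\end{claim}
\begin{proof}
After normalization, the map descends to a map $U\to\RP^{q-1}$ that pulls the standard double cover back to $\tilde U$. Since $w$ is the characteristic class of $\tilde U$, it is pulled back from $\RP^{q-1}$. But $H^q(\RP^{q-1})=0$.
\end{proof}

\section{Partial labelings}
\label{sec:labels}

Fix integers $h,m\ge2$ and $k\ge3m^{2h}$, and put
\[
M=m^h,\qquad q=k-M\ge 2M^2,\qquad a=mq,\qquad K=Ma .
\]
The $M$ leaves of the complete $m$-ary tree of depth $h$ are called \emph{blocks}. The elements of $[a]=\{1,\dots,a\}$ are called \emph{slots}. A \emph{register} is a pair $(b,i)$ of a block and a slot, so there are $K\le k^2$ registers. A vertex of our graph will consist of a position, together with labels on the few registers that are visible from that position.

\subsection{Visible blocks}

Let
\[
\Delta=\{z\in[0,2h]^M:\ \max_b z_b=2h\},
\]
with coordinates indexed by blocks. This is an $(M-1)$-ball made of unit cubes. Its boundary $\partial\Delta$ consists of its points that have a zero coordinate.

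Let $z$ be an integer point of $\Delta$. The \emph{value} $z(x)$ of a tree node $x$ is the maximum of $z_b$ over the leaves below $x$. Each internal node \emph{points} to its first child of the same value. Let $I(z)$ be the set of blocks $b$ such that $z_b>0$ and the path from the root to $b$ follows a pointer at least once. At any given level exactly $M/m$ of the paths follow a pointer. Hence $|I(z)|\le hM/m$.

\begin{proposition}
\label{pr:blocks}
If $z^1,\dots,z^h$ are integer points of $\Delta$ with $\|z^j-z^{j-1}\|_\infty\le1$ for $2\le j\le h$, then $I(z^1)\cap\dots\cap I(z^h)\neq\emptyset$.
\end{proposition}
\begin{proof}
Let $x_0$ be the root, and let $x_j$ be the child to which $x_{j-1}$ points under $z^j$. Then $z^1(x_1)=2h$, and for $j\ge2$,
\[
z^j(x_j)=z^j(x_{j-1})\ge z^{j-1}(x_{j-1})-1 .
\]
So the leaf $b=x_h$ has $z^h_b\ge h+1$, and therefore $z^j_b>0$ for all $j$. The path to $b$ follows a pointer of $z^j$ at level $j$. Thus $b\in I(z^j)$ for all $j$.
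\end{proof}

In particular, $I(z)$ is never empty.

\subsection{Visible slots}

Put
\[
\theta=2h(q+1)a^q,\qquad D=2\theta(q+1)(a+1)^q+1 .
\]
Let $P$ be the boundary of the cube $[-D,D]^{q+1}$, subdivided into unit cubes, with $u$ and $-u$ identified. Radial projection identifies $P$ with $\RP^q$. We read a vector $u\in\R^{q+1}$ as the polynomial $u(t)=\sum_{j=0}^q u_jt^j$. For every slot $i$,
\begin{equation}
\label{eq:lip}
\|u-u'\|_\infty\le2h\quad\Longrightarrow\quad |u(i)-u'(i)|\le\theta .
\end{equation}
For a point $\pm u$ of $P$, let $J(u)=\{i\in[a]:|u(i)|\le\theta\}$.

\begin{claim}
\label{cl:slots}
If $\|u\|_\infty=D$, then $|u(i)|\le2\theta$ holds for at most $q$ slots $i$.
\end{claim}
\begin{proof}
Otherwise, interpolate $u$ at $q+1$ such slots. The coefficients of each Lagrange basis polynomial have absolute value at most $(a+1)^q$. This gives $\|u\|_\infty\le2\theta(q+1)(a+1)^q<D$.
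\end{proof}

\subsection{The graph and its cycles}

A \emph{position} is an integer point $p=(\pm u,z)$ of $P\times\Delta$. Two positions are adjacent if $\|z-z'\|_\infty\le1$ and $\|u-u'\|_\infty\le1$ for a suitable choice of signs. Since $\log D=O(k\log k)$, there are $2^{O(k^2\log k)}$ positions. There are also at least $4^q\ge2^k$ of them.

The register $(b,i)$ is \emph{visible} at $p$ if $b\in I(z)$ or $i\in J(u)$. Write $V(p)$ for the set of visible registers. By Claim~\ref{cl:slots},
\begin{equation}
\label{eq:visible}
|V(p)|\le \frac{hM}{m}\,a+Mq=\frac{h+1}{m}\,K .
\end{equation}

\begin{definition}
Let $A=(A_j)$ assign a nonempty finite set of labels to each register $j$. The vertices of the graph $X(A)$ are the pairs $(p,s)$, where $p$ is a position and $s\in\prod_{j\in V(p)}A_j$. Such a vertex \emph{shows} $s_j$ at $j$. Two vertices are adjacent if their positions are adjacent and they show the same label at every register visible to both.
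\end{definition}

Any family of maps $A_j\to A_j'$ induces a graph map $X(A)\to X(A')$. Along a walk, the label of a register can change only if the walk visits a vertex at which that register is invisible.

The space $P\times\Delta$ is a manifold with boundary, of dimension $q+M-1=k-1$. Triangulate its unit cubes compatibly and without new vertices, for instance by a pulling triangulation. A \emph{full labeling} $s\in\prod_jA_j$ then gives a simplicial map
\[
\iota_s:P\times\Delta\to\Rips_1(X(A)),\qquad p\mapsto(p,s|_{V(p)}).
\]
Let $c_s$ be the image of the sum of all $(k-1)$-simplices. For a set $S$ of full labelings, let $c_S=\sum_{s\in S}c_s$.

\begin{proposition}
\label{pr:cycle}
If $S=\prod_jS_j$ and every $|S_j|$ is even, then $c_S$ is a cycle.
\end{proposition}
\begin{proof}
The boundary of $c_s$ is the sum of $\iota_s(\tau)$ over the $(k-2)$-simplices $\tau$ of $P\times\partial\Delta$. Fix such a $\tau$. Some block $b$ has $z_b=0$ at all its vertices. By~\eqref{eq:lip} and Claim~\ref{cl:slots}, the sets $J(u)$ of these vertices together contain at most $q<a$ slots. So some register $j=(b,i)$ is invisible at all vertices of $\tau$. Then $\iota_s(\tau)$ does not depend on $s_j$, and its sum over $S$ vanishes.
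\end{proof}

The next statement is the central step. We prove it in Section~\ref{sec:survive}.

\begin{theorem}
\label{th:survive}
If $S$ is a nonempty set of full labelings, then $c_S$ is not a boundary in $\Rips_{h-1}(X(A))$.
\end{theorem}

\section{Reduction}
\label{sec:reduction}

Let $\Phi$ be a CNF formula with $\nu\ge1$ variables and $\gamma$ clauses of any width. Add unused variables until there are $K\lceil\nu/K\rceil$ of them, and distribute them evenly among the registers. Let $A_j$ consist of all sets of literals of the variables of register $j$, so that $|A_j|=4^{\lceil\nu/K\rceil}$. Put $X=X(A)$. A full labeling is now the same thing as a set of literals.

\subsection{Self-maps from the formula}

For a literal $\ell$, let $e_\ell:X\to X$ be the graph map that deletes $\ell$ from any label containing it. These maps commute and are idempotent. So the homology of each $\Rips_r(X)$ is a module over the ring
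\[
\Z_2[e_\ell:\ell\text{ a literal}]\,/\,(e_\ell^2+e_\ell),
\]
compatibly with the inclusions between scales. This is the ring of all $\Z_2$-valued functions of a set $B$ of literals, where $e_\ell(B)=1$ exactly when $\ell\notin B$.

Form a list of pairs of graph maps $(f_i,g_i)$, indexed by $i\in\Z/L$. It contains
\begin{itemize}
\item the pair $(e_\ell,e_{\neg\ell})$ for each variable $\ell$, including the added ones;
\item the pair $(\mathrm{id},\prod_{\ell\in C}e_\ell)$ for each clause $C$.
\end{itemize}
Thus $L\le\nu+K+\gamma$. For a pair of the first kind, $(f_i+g_i)(B)=1$ means that $B$ contains exactly one of $\ell$ and $\neg\ell$. For a pair of the second kind, it means that $B$ meets $C$. Hence
\[
\chi=\prod_{i}(f_i+g_i)
\]
is the indicator function of the satisfying assignments, each viewed as its set of true literals.

\begin{proposition}
\label{pr:chi}
If $\Phi$ is unsatisfiable, then $\chi=0$. If $\Phi$ is satisfiable, there is a class $\zeta\in H_{k-1}(\Rips_1(X))$ that satisfies $\chi\zeta=\zeta$ and has nonzero image in $H_{k-1}(\Rips_{h-1}(X))$.
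\end{proposition}
\begin{proof}
The first assertion is immediate. For the second, let $B$ be a satisfying assignment and let $S$ be the set of all subsets of $B$. Since $B$ has a literal in each register, $S$ is a product of sets of even size. By Proposition~\ref{pr:cycle} and Theorem~\ref{th:survive}, $\zeta=[c_S]$ is a class that survives to scale $h-1$. We have $e_\ell c_s=c_{s\setminus\{\ell\}}$. So $e_\ell c_S=c_S$ if $\ell\notin B$, while the terms cancel in pairs if $\ell\in B$. In other words $e_\ell\zeta=e_\ell(B)\zeta$ for every $\ell$, and therefore $\chi\zeta=\chi(B)\zeta=\zeta$.
\end{proof}

\subsection{Gluing}
\label{sec:glue}

Put $W=30h$. For $e=1,2$ let $\Omega_e=\{t\in\R_{\ge0}^{e+1}:\sum_jt_j=W\}$. Suppose that $Z$ is a space with self-maps $f_i,g_i$. For each $i\in\Z/L$, take a \emph{loop piece} $Z\times\Omega_1$ and a \emph{triangle piece} $Z\times\Omega_2$. Attach the three sides of the $i$th triangle piece by the rules
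\begin{align*}
(x,(0,t,t'))&\sim(x,(t,t'))&&\text{in loop piece }i,\\
(x,(t,0,t'))&\sim(f_i(x),(t,t'))&&\text{in loop piece }i+1,\\
(x,(t,t',0))&\sim(g_i(x),(t,t'))&&\text{in loop piece }i+1.
\end{align*}
Finally, identify all points that have a coordinate equal to $W$ to a single point $*$.

We use this construction in two ways. For $Z=|\Rips_r(X)|$ it gives a topological space $\Sigma_r$, and there are natural maps $\Sigma_r\to\Sigma_{r'}$ for $r\le r'$.

For the discrete version, replace $\Omega_e$ by the graph on its integer points in which $t$ and $t'$ are adjacent when $\|t-t'\|_\infty\le1$. The distance in this graph is $\|t-t'\|_\infty$. Take $Z=X$ and use products of graphs. The result is a graph $Y$ whose edges are the images of the edges of the pieces. The reduction outputs the $h$-truncation of $Y$.

\begin{theorem}
\label{th:main}
Let $h,m\ge2$ and $k\ge3m^{2h}$ be integers, and let $\Phi$ be a CNF formula with $\nu$ variables and $\gamma$ clauses. The construction above gives a metric on $n$ points with nonzero distances in $\{1,\dots,h\}$, where
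\[
2^k\le n\le 2^{O(k^2\log k)}\cdot4^{\nu(h+1)/m}\cdot(\nu+\gamma).
\]
It takes time polynomial in this upper bound, and all implied constants are absolute. Moreover:
\begin{enumerate}
\item[(i)] if $\Phi$ is satisfiable, the Rips barcode in degree $k$ contains $[1,h)$;
\item[(ii)] if $\Phi$ is unsatisfiable, every bar of positive degree has ratio at most $30$.
\end{enumerate}
\end{theorem}

\section{Justification}
\label{sec:just}

We first prove that the cycles of Section~\ref{sec:labels} survive. We then compute what the gluing does to homology.

\subsection{Survival of the cycles}
\label{sec:survive}

It will be enough to study two labels per register. Let $X'$ be the graph of Section~\ref{sec:labels} with every label set equal to $\{0,1\}$, and let $R=|\Rips_{h-1}(X')|$. Let $R^0\subseteq R$ be the subcomplex of simplices for which there is a register at which none of their vertices shows $1$. Write $\one$ for the full labeling with all labels equal to $1$. By the proof of Proposition~\ref{pr:cycle}, $\iota_\one$ sends $P\times\partial\Delta$ into $R^0$. We will construct a class in $H^{k-1}(R,R^0)$ that evaluates to $1$ on $c_\one$. It is built from two maps on $R$.

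The first map goes to $\RP^q$. The vertices $x$ of a simplex have representatives $u_x$ of their $P$-coordinates that are pairwise within $\ell_\infty$-distance $h-1$. Indeed, fix the representative of one vertex and choose the others within $h-1$ of it. Any two are then within $2(h-1)$ of each other, and also within $h-1$ up to sign. Since $2D>3h$, this sign is positive. The choice is unique up to a common sign. Hence, for $\mu\in R$, the nonzero vector
\[
\bar u=\sum_x\mu(x)\,u_x
\]
is well defined up to sign, and we get a continuous map $\pi:R\to\RP^q$. Let $w\in H^1(R)$ be the pullback of the generator. The associated double cover consists of the pairs $(\mu,\bar u)$. The composition $\pi\circ\iota_\one$ is the projection of $P\times\Delta$ onto $P$.

The second map is $y=(y_b):R\to\R^M$. Here $y_b(\mu)$ is the mass of the vertices that have $b\in I(z)$ and show $1$ at every register of block $b$. Each point of $R^0$ has $y_b=0$ for some $b$.

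\begin{proposition}
\label{pr:vanish}
The class $w^q$ vanishes on the open set $U=\{\mu\in R:\ 0<y_b(\mu)<1/M\text{ for all }b\}$.
\end{proposition}
\begin{proof}
For a register $(b,i)$, let $y_{b,i}(\mu)$ be the mass of the vertices that have $b\in I(z)$ and for which $i$ is the first slot of block $b$ showing $0$.

Any two vertices in the support of $\mu$, equal or not, are joined by a walk with $h$ vertices. By Proposition~\ref{pr:blocks}, some block $b$ lies in $I(z)$ all along this walk. So the two vertices agree on the whole of block $b$. Either both contribute to $y_b$, or both contribute to the same $y_{b,i}$. Sampling the two vertices independently from $\mu$ gives
\[
1\le\sum_by_b^2+\sum_{b,i}y_{b,i}^2 .
\]
Let $\mu\in U$. The first sum is less than $1/M\le1/2$, so the second exceeds $1/2$. Also $\sum_{b,i}y_{b,i}\le M$. Call $(b,i)$ \emph{heavy} if $y_{b,i}>1/(2M)$. It follows that at least one register is heavy, and that fewer than $2M^2\le q$ are.

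We claim that $\bar u(i)\ne0$ whenever $(b,i)$ is heavy. Since $y_{b,i}>0$ and $y_b>0$, the support has a vertex $x$ showing $0$ at $(b,i)$ and a vertex showing $1$ there. A walk of length at most $h-1$ between them visits a vertex at which $(b,i)$ is invisible. That vertex has a representative $u'$ within $h-1$ of $u_x$, and $|u'(i)|>\theta$. As $\|u'-\bar u\|_\infty\le2(h-1)$, the claim follows from~\eqref{eq:lip}.

Choose vectors $\omega_{b,i}\in\R^q$, any $q$ of which are linearly independent. On the double cover of $U$, consider the continuous map
\[
(\mu,\bar u)\longmapsto\sum_{b,i}\max\Bigl\{y_{b,i}(\mu)-\frac1{2M},\,0\Bigr\}\;\bar u(i)\;\omega_{b,i}\ \in\ \R^q .
\]
It changes sign with $\bar u$. The number of nonzero coefficients is between $1$ and $q$, so it never vanishes. Now apply Claim~\ref{cl:odd}.
\end{proof}

\begin{proposition}
\label{pr:relative}
The class of $c_\one$ in $H_{k-1}(R,R^0)$ is nonzero.
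\end{proposition}
\begin{proof}
Let $o\in\R^M$ have all coordinates equal to $1/(2M)$. The closed set $F=y^{-1}(o)$ lies in $U$. Let $E$ be the boundary of the nonnegative orthant of $\R^M$. It is contractible and misses $o$, so $H^{M-1}(\R^M\setminus o,E)\cong\Z_2$. Let $\sigma$ be the generator. Since $y$ maps the triple $(R,R\setminus F,R^0)$ to $(\R^M,\R^M\setminus o,E)$, we can form
\[
\beta=y^*\sigma\smile w^q\ \in\ H^{k-1}(R\setminus F,R^0).
\]

We first extend $\beta$ over $F$. The class $w^q$ is defined on all of $R$, so the connecting map $\delta$ of the triple satisfies
\[
\delta\beta=\delta(y^*\sigma)\smile w^q\ \in\ H^{k}(R,R\setminus F).
\]
By excision, this group restricts isomorphically to $H^k(U,U\setminus F)$. There the product is zero by Proposition~\ref{pr:vanish}. So $\delta\beta=0$, and by exactness $\beta$ is the restriction of a class $\hat\beta\in H^{k-1}(R,R^0)$.

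We now evaluate $\hat\beta$ on $c_\one$. Every vertex in the image of $\iota_\one$ shows only ones and has $I(z)\ne\emptyset$. Hence $y\circ\iota_\one$ takes values in the convex set $\{y\ge0,\ \sum_by_b\ge1\}$, which misses $o$. In particular $\iota_\one$ avoids $F$, and $\iota_\one^*\hat\beta=\iota_\one^*\beta$. The projection $(\pm u,z)\mapsto z$ takes values in the same convex set. On the face $z_b=0$, both maps have $b$th coordinate zero. So the straight-line homotopy between them is a homotopy of maps of pairs
\[
(P\times\Delta,\,P\times\partial\Delta)\to(\R^M\setminus o,\,E).
\]

Let $G$ be the boundary of the cube $[0,2h]^M$. Its inclusion in $\R^M\setminus o$ is a homotopy equivalence, $G\cap E$ is contractible, and $G/(G\cap E)=\Delta/\partial\Delta$. Therefore $\sigma$ restricts to the generator of $H^{M-1}(\Delta,\partial\Delta)$. It follows that $\iota_\one^*\hat\beta$ is the cross product of this generator and the generator of $H^q(P)$. It evaluates to $1$ on the fundamental class of $P\times\Delta$, so $\hat\beta(c_\one)=1$.
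\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:survive}]
Choose $s\in S$. For each register $j$, send $s_j$ to $1$ and all other labels to $0$. The resulting graph map $X(A)\to X'$ sends $c_s$ to $c_\one$. If $s'\ne s$, then $s'_j\neq s_j$ for some $j$, so the image of $c_{s'}$ is supported in $R^0$. Thus, if $c_S$ were a boundary in $\Rips_{h-1}(X(A))$, then $c_\one$ would vanish in $H_{k-1}(R,R^0)$. This contradicts Proposition~\ref{pr:relative}.
\end{proof}

\subsection{Homology after gluing}

\begin{proposition}
\label{pr:model}
If $\Phi$ is unsatisfiable, then $\tilde H_*(\Sigma_r)=0$ for all $r$. If $\Phi$ is satisfiable, then the map $H_k(\Sigma_1)\to H_k(\Sigma_{h-1})$ is nonzero.
\end{proposition}
\begin{proof}
Write $H_p$ for the unreduced group $H_p(\Rips_r(X))$, and let $\Lambda\subseteq\Sigma_r$ be the union of the loop pieces. By the K\"unneth formula, both $\tilde H_{p+1}(\Lambda)$ and $H_{p+2}(\Sigma_r,\Lambda)$ are the direct sum $H_p^L$ of $L$ copies of $H_p$. So the pair $(\Sigma_r,\Lambda)$ gives a long exact sequence, natural in $r$:
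\[
\cdots\to H_p^L\xrightarrow{\ 1+T\ }H_p^L\to\tilde H_{p+1}(\Sigma_r)\to H_{p-1}^L\xrightarrow{\ 1+T\ }H_{p-1}^L\to\cdots
\]
The connecting map is the sum of the maps on the three sides of each triangle. Thus $T$ sends the $i$th summand to the $(i+1)$st by $f_i+g_i$. These operators commute, so $T^L$ acts as $\chi$ on each summand.

If $\Phi$ is unsatisfiable, then $T^L=0$ by Proposition~\ref{pr:chi}. So $1+T$ is invertible in every degree, and $\tilde H_*(\Sigma_r)=0$.

If $\Phi$ is satisfiable, take $\zeta$ from Proposition~\ref{pr:chi}, and consider the image of $(\zeta,0,\dots,0)$ in $H_k(\Sigma_1)$. Since $\chi(f_i+g_i)=\chi$, the map $(\zeta_i)\mapsto\sum_i\chi\zeta_i$ vanishes on the image of $1+T$. At scale $h-1$ it sends $(\zeta,0,\dots,0)$ to the nonzero image of $\zeta$. By exactness, our class is nonzero in $H_k(\Sigma_{h-1})$.
\end{proof}

The pieces are long compared with the scales of interest. For this reason $\Sigma_r$ is a good model of $\Rips_r(Y)$, in the following sense (see Appendix~\ref{app:A} for the proof).

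\begin{proposition}
\label{pr:compare}
For integers $1\le r\le h-1$ there are continuous maps $\psi_r:\Sigma_r\to|\Rips_r(Y)|$ and $\varphi_r:|\Rips_r(Y)|\to\Sigma_r$ such that:
\begin{enumerate}
\item[(i)] the maps $\psi_r$ commute with the natural maps between scales;
\item[(ii)] $\varphi_r\psi_r$ is homotopic to the identity;
\item[(iii)] $\psi_r\varphi_r$, as a map into $|\Rips_{30r}(Y)|$, is homotopic to the inclusion.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:visible}, each position carries at most $4^{(\nu+K)(h+1)/m}$ vertices of $X$, and $K(h+1)/m=Mq(h+1)\le k^2$. The graph $Y$ has at least $|X|$ and at most $O(Lh^2|X|)$ vertices. With our count of positions, this gives the bounds on $n$. Vertices and edges are listed directly from the definitions, and distances are found by breadth-first search. The triangulation of $P\times\Delta$ is used only in the proofs.

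Suppose that $\Phi$ is satisfiable. By parts (i) and (ii) of Proposition~\ref{pr:compare}, the nonzero map of Proposition~\ref{pr:model} factors through $H_k(\Rips_1(Y))\to H_k(\Rips_{h-1}(Y))$. So some bar in degree $k$ contains $1$ and $h-1$. The Rips complex of the truncation is discrete below scale $1$ and is a simplex from scale $h$ on. The bar is therefore $[1,h)$.

Suppose that $\Phi$ is unsatisfiable. A bar of positive degree is born at an integer $r$ with $1\le r\le h-1$. By Propositions~\ref{pr:model} and~\ref{pr:compare}(iii), the inclusion $\Rips_r(Y)\subseteq\Rips_{30r}(Y)$ is zero on reduced homology. Hence the bar dies by scale $\min\{30r,h\}$.
\end{proof}

\section{Application to topological data analysis}
\label{sec:app}

\subsection{Lower bounds on running time}

\begin{theorem}
\label{th:hard}
Fix an integer $h>30$.
\begin{enumerate}
\item[(i)] $\Gap_h$ is $\mathrm{W[1]}$-hard with parameter $k$.
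\item[(ii)] Under ETH, $\Gap_h$ cannot be solved in time $n^{o((\log n)^{1/(5h)})}$.
\item[(iii)] Under ETH there is a constant $c>0$, independent of $h$, such that for every sufficiently large fixed $k$, the problem $\Gap_h$ in degree $k$ cannot be solved in time $O(n^{c\,k^{1/(2h)}/h})$.
\end{enumerate}
For every constant $\alpha\ge1$, the same statements, with $h=\lfloor30\alpha^4\rfloor+1$, apply to computing an $\alpha$-approximation of the degree-$k$ Rips diagram.
\end{theorem}
\begin{proof}
(i) Consider the $\kappa$-clique problem in a graph with $N$ vertices. Encode a list of $\kappa$ vertices by $\nu=\kappa\lceil\log N\rceil$ variables. For each pair of entries of the list, and each pair of bit strings that does not name two distinct adjacent vertices, add a clause that forbids this pair of values. This gives $O(\kappa^2N^2)$ clauses, and the formula is satisfiable exactly when there is a $\kappa$-clique. Apply Theorem~\ref{th:main} with $m=\kappa(h+1)$ and $k=3m^{2h}$. Then $4^{\nu(h+1)/m}\le4N^2$. So the reduction takes time $f(\kappa)N^{O(1)}$ for a computable $f$, and $k$ depends only on $\kappa$.

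(ii) A 3-CNF formula with $\nu$ variables has $O(\nu^3)$ distinct clauses. Take $m=\lfloor\nu^{1/(5h+1)}\rfloor$ and $k=3m^{2h}$. Then $k^2\log k=O(m^{5h})=O(\nu/m)$. So the reduction takes time $2^{o(\nu)}$, and
\[
\log n=O(\nu/m)=O(\nu^{5h/(5h+1)}),\qquad\text{that is,}\qquad(\log n)^{1+1/(5h)}=O(\nu).
\]
An algorithm with the stated running time would decide the formula in time $2^{o(\nu)}$.

(iii) Take $m=\lfloor(k/3)^{1/(2h)}\rfloor$, and let $g=c\,k^{1/(2h)}/h$. For large $k$ we have $m\ge k^{1/(2h)}/2$, and $g$ exceeds the exponent in the running time of the reduction. An $O(n^g)$ algorithm would then decide 3-CNF formulas in time
\[
4^{g\nu(h+1)/m}\,\nu^{O(g)}\le2^{5c\nu}\,\nu^{O(g)} .
\]
For $c=\eta/6$, with $\eta$ the constant of ETH, this is a contradiction.

The last assertion follows from Claim~\ref{cl:gap}.
\end{proof}

An $n$-point metric has doubling dimension $d\le\log n$. So part (i) excludes constant-factor algorithms with running time $f(k)\,2^{O(d)}n^{O(1)}$, unless $\mathrm{FPT}=\mathrm{W[1]}$. The factor can also be allowed to grow with $n$.

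\begin{theorem}
\label{th:growing}
Under ETH there is a constant $c>0$ such that no polynomial-time algorithm, given $h$ as part of the input, solves $\Gap_h$ on all instances with $h\ge c\log\log n/\log\log\log n$. Consequently, for some $c'>0$, no polynomial-time algorithm approximates the Rips diagram in a given degree within the factor $c'(\log\log n/\log\log\log n)^{1/4}$.
\end{theorem}
\begin{proof}
For a 3-CNF formula with $\nu$ variables, take
\[
h=\Bigl\lfloor\frac{\log\nu}{20\log\log\nu}\Bigr\rfloor,\qquad m=h^2,\qquad k=3m^{2h}.
\]
Then $m^h\le\nu^{1/10}$, so $k^2\log k=O(\sqrt\nu)$. Both $n$ and the time of the reduction are $2^{O(\nu/h)}=2^{o(\nu)}$. A polynomial-time algorithm for these instances would therefore contradict ETH. For large $\nu$ we have $2^k\le n\le2^\nu$, so $h=\Omega(\log\log n/\log\log\log n)$. Claim~\ref{cl:gap} gives the second statement.
\end{proof}

\subsection{The number of long bars}

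The graphs of Section~\ref{sec:labels} also give a bound that needs no complexity assumption.

\begin{theorem}
Let $h,m\ge2$ and $k\ge3m^{2h}$ be fixed integers. For infinitely many $n$, there is an $n$-point metric space whose Rips barcode in degree $k$ contains $\Omega(n^{m/(h+1)})$ copies of $[1,h)$. If $\alpha^2<h$, every tower whose degree-$k$ diagram is an $\alpha$-approximation of this one contains a complex with $\Omega(n^{m/(h+1)})$ simplices of dimension $k$.
\end{theorem}
\begin{proof}
Use Section~\ref{sec:labels} with $k+1$ in place of $k$ and with all label sets equal to $\{0,\dots,N\}$. Take the $h$-truncation of $X(A)$. By~\eqref{eq:visible} it has $n=O(N^{K(h+1)/m})$ points. For each $s\in\{1,\dots,N\}^K$, the set $\prod_j\{0,s_j\}$ gives a $k$-cycle at scale $1$, by Proposition~\ref{pr:cycle}. The labeling $s$ lies in no other set of this form. So a sum of one or more of these cycles equals $c_S$ for a nonempty $S$. By Theorem~\ref{th:survive}, the $N^K$ cycles are independent in homology at scale $h-1$. This gives $N^K=\Omega(n^{m/(h+1)})$ copies of $[1,h)$.

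In an $\alpha$-approximation, all these bars are matched to bars that contain $\sqrt h$. The complex of the tower at that scale thus has $k$th Betti number at least $N^K$.
\end{proof}

\section{Conclusions}

We have shown that, under standard assumptions, a constant multiplicative error does not make Rips persistence tractable for general metrics. This holds even when one only asks whether the data has a long bar. So constant-factor schemes in the style of~\cite{Sheehy,DFW} need some restriction on the data.

The bounds are not tight. Theorem~\ref{th:growing} excludes a small power of $\log\log n$, while the schemes of~\cite{CKR19,CKR21} lose a power of $\log n$. In a fixed degree, our exponent $k^{\Omega(1/h)}$ is far from the exponent $O(k)$ of the direct computation. Our instances are general metrics, and we make no claim about Euclidean point sets. We have also treated only $\Z_2$ coefficients.

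\appendix
\section{Missing proof from Section~\ref{sec:just}}
\label{app:A}

\noindent\textbf{Proof of Proposition~\ref{pr:compare}.}
Fix $r$. We write $[\xi,t]$ for the point of $\Sigma_r$ given by $\xi\in|\Rips_r(X)|$ and coordinates $t$, in a piece that is clear from the context.

\paragraph{The map $\psi_r$.}
Subdivide $\Omega_1$ into unit segments and $\Omega_2$ into unit lattice triangles. For a point $t$, let $\lambda_t$ be its barycentric coordinates in this subdivision. This is a measure with mean $t$ on pairwise adjacent integer points. Define $\psi_r[\xi,t]$ as the image in $Y$ of the product measure $\xi\otimes\lambda_t$. Its support has diameter at most $r$. The definition respects the gluing rules and does not depend on $r$. This proves (i).

\paragraph{Local coordinates on $Y$.}
For a vertex $v$ of $Y$, let $\lo(v)\le\md(v)$ be the smallest and the middle of its three coordinates. A vertex of a loop piece is given a third coordinate $0$, and $\lo(*)=\md(*)=0$. Both functions are well defined on $Y$, and they change by at most $1$ along an edge.

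If $\md(v)\ge\lo(v)+3$, we define the \emph{shadow} of $v$. It consists of a loop piece, a vertex of $X$ and two coordinates. A vertex of a loop piece is its own shadow. For $v=(x,t)$ in a triangle piece, delete the smallest coordinate of $t$, and apply to $x$ the gluing rule of the corresponding side. The two definitions agree where both apply. The two remaining coordinates have sum $W-\lo(v)$.

Suppose that two adjacent vertices have shadows. Their edge comes from a single piece, in which their smallest coordinates occupy the same place. Hence the shadows have the same loop piece, adjacent vertices of $X$, and coordinates within $1$ of each other.

We divide the simplices of $\Rips_r(Y)$ into three types.
\begin{itemize}
\item Type 0: some vertex has $\md\le7r$. Then every vertex has $\md\le8r$.
\item Type 1: every vertex has $\md>7r$, and some vertex has $\lo\le r$. Then every vertex has $\lo\le2r$. On shortest paths between the vertices, $\lo\le3r$ and $\md>6r$, so shadows exist along these paths. The shadows of the vertices therefore have the same loop piece, and they are pairwise within $r$, both in $X$ and in the coordinates.
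\item Type 2: every vertex has $\md>7r$ and $\lo>r$. Shortest paths between the vertices then stay in the interior of one triangle piece. So the simplex has diameter at most $r$ in that piece.
\end{itemize}
Passing to a face can only increase the type.

\paragraph{The map $\varphi_r$.}
Let $t$ be a point of $\Omega_2$, or a pair of nonnegative numbers with sum in $[W-2r,W]$. Put
\[
t_j^+=\max\{t_j-8r,0\},\qquad\rho(t)=\frac{W\,t^+}{\sum_jt_j^+}.
\]
The denominator lies in $[W-24r,W]$, so it is positive and $\|\rho(t)-t\|_\infty\le24r$. The map $\rho$ fixes corners, keeps zero coordinates zero, and commutes with deleting a zero coordinate.

Let $\mu$ be a measure on a simplex $\tau$. If $\tau$ has type 0, put $\varphi_r(\mu)=*$. Otherwise put
\begin{equation}
\label{eq:phi}
\varphi_r(\mu)=[\xi,\rho(\bar t)],
\end{equation}
where $\xi$ is the marginal of $\mu$ on $X$ and $\bar t$ is the mean of the coordinates. For type 2 these are computed in the triangle piece. For type 1 they are computed from the shadows, and the result lies in their loop piece. The formula is continuous on each closed simplex. We have to check that it does not depend on $\tau$.

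\begin{claim}
\label{cl:lift}
Suppose that $\mu$ is the image of a measure on a single piece, whose support has diameter at most $r$ in that piece. Then~\eqref{eq:phi} holds with $\xi$ and $\bar t$ computed in that piece, for every simplex $\tau$ containing the support of $\mu$.
\end{claim}
\begin{proof}
For type 2 this is the definition. The same is true for type 1 if the piece is a loop piece.

Let $\tau$ have type 1, and let the piece be a triangle piece. Each point of the support has one coordinate at most $2r$ and two greater than $7r$. By the diameter bound, the small coordinate occupies the same place for all of them. So $\rho(\bar t)$ is zero in this place, and its other two coordinates are obtained by applying $\rho$ to the mean of the shadow coordinates. The gluing rule of that side then identifies the two values.

Let $\tau$ have type 0. Each point of the support has one coordinate at least $W-16r>9r$, and its other coordinates are at most $8r$. The large coordinate occupies the same place for all of them. So $\rho(\bar t)$ is a corner, and $[\xi,\rho(\bar t)]=*$.
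\end{proof}

The claim shows that the definitions agree on faces of type 2. The only other case to check is a face of type 1 in a simplex of type 0. There each shadow has one coordinate at most $8r$ and the other greater than $9r$. The shadows are within $r$ of each other, so the small coordinate always occupies the same place. Hence $\rho(\bar t)$ is an endpoint of $\Omega_1$, and the value is $*$. Thus $\varphi_r$ is well defined and continuous.

\paragraph{Proof of (ii).}
By Claim~\ref{cl:lift}, $\varphi_r\psi_r[\xi,t]=[\xi,\rho(t)]$. Moving $t$ linearly to $\rho(t)$ respects the gluing rules, by the properties of $\rho$ noted above. This is the required homotopy.

\paragraph{Proof of (iii).}
The supports of $\mu$ and of $\psi_r\varphi_r(\mu)$ each have diameter at most $r$. We show that every vertex $v$ of the first is within $30r$ of every vertex $v'$ of the second. The straight-line homotopy of measures then stays in $|\Rips_{30r}(Y)|$. We distinguish cases by the type of the support of $\mu$.

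For type 0, we have $v'=*$, and the distance is at most $\lo(v)+\md(v)\le16r$.

For type 2, both vertices are represented in the same triangle piece. Their components in $X$ are within $r$, and their coordinates are within $r+24r+1\le26r$.

For type 1, add the smallest coordinate of $v$ to one of the other two, and set it to zero. This moves $v$ by at most $2r$ to a vertex $v''$ of the loop piece. The vertex $v''$ has the same component in $X$ as the shadow of $v$, and its coordinates are within $2r$ of those of the shadow. So $v''$ and $v'$ are within $r$ in $X$, and within $2r+r+24r+1\le28r$ in the coordinates. The distance from $v$ to $v'$ is therefore at most $30r$. \qed

\end{document}
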